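# A short proof of Tomforde's theorems on ultragraph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the gauge-invariant and Cuntz–Krieger uniqueness theorems for arbitrary ultragraphs directly from the defining relations. Both follow from one statement: averaging a nonzero ideal over the gauge action always produces a vertex projection. We also identify the Exel–Laca algebras with ultragraph algebras without using a uniqueness theorem. Only elementary C\*-algebra theory is assumed.

## 1. Introduction

### The theorem

An *ultragraph* $\mathcal G$ consists of countable sets $G^0$ of vertices and $\mathcal G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subseteq G^0$. A vertex is a *sink* if it emits no edges, and *regular* if it emits a finite nonzero number of edges. Let $\mathcal G^0$ be the smallest family of subsets of $G^0$ that contains $\emptyset$, the singletons and the ranges, and is closed under $\cup$ and $\cap$.

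A *Cuntz–Krieger $\mathcal G$-family* consists of partial isometries $s_e$ $(e\in\mathcal G^1)$ with mutually orthogonal ranges and projections $p_A$ $(A\in\mathcal G^0)$ such that, writing $p_v=p_{\{v\}}$:

- **(CK1)** $p_\emptyset=0$, $\;p_Ap_B=p_{A\cap B}$, and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
- **(CK2)** $s_e^*s_e=p_{r(e)}$;
- **(CK3)** $s_es_e^*\le p_{s(e)}$;
- **(CK4)** $p_v=\sum_{s(e)=v}s_es_e^*$ for every regular $v$.

The algebra $C^*(\mathcal G)$ is generated by a universal such family. It carries the strongly continuous *gauge action* of $\mathbb T$, given by $\gamma_z(s_e)=zs_e$ and $\gamma_z(p_A)=p_A$.

A *path* is a sequence of edges with $s(e_{i+1})\in r(e_i)$. A finite path $e_1\cdots e_n$ is a *loop* if $s(e_1)\in r(e_n)$. *Condition (L)* says that every loop has an *exit*: some $r(e_i)$ contains a sink or the source of an edge other than $e_{i+1}$, with indices taken modulo $n$. The *edge matrix* of $\mathcal G$ is $M(e,f)=1_{r(e)}(s(f))$. The definition of the Exel–Laca algebra $\mathcal O_M$ is recalled in Section 5.

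The following are the main results of Tomforde [T, Theorems 6.8, 6.7 and 4.5].

**Theorem.** *Let $\mathcal G$ be any ultragraph. In (a) and (b), let $\pi$ be a $*$-homomorphism from $C^*(\mathcal G)$ to a C\*-algebra, with $\pi(p_v)\ne0$ for every vertex $v$.*

**(a)** *If $\theta_z\circ\pi=\pi\circ\gamma_z$ for some action $\theta$ of $\mathbb T$ on the target, then $\pi$ is injective.*

**(b)** *If $\mathcal G$ satisfies Condition (L), then $\pi$ is injective. Hence any two Cuntz–Krieger $\mathcal G$-families with nonzero vertex projections generate canonically isomorphic C\*-algebras.*

**(c)** *If every vertex is regular and $M$ is the edge matrix, then $\mathcal O_M$ is canonically isomorphic to $C^*(\mathcal G)$.*

Every countable $\{0,1\}$-matrix $M$ without zero rows occurs in (c): take its index set as both $G^0$ and $\mathcal G^1$, with $s(i)=i$ and $r(i)=\{j:M(i,j)=1\}$. If all ranges are singletons, then $\mathcal G^0$ consists of the finite sets, and (CK1)–(CK4) reduce to the usual presentation of a graph algebra. So ultragraph algebras contain both classes.

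### Previous proofs

Tomforde proves (a) and (b) in three stages. He approximates $C^*(\mathcal G)$ by the algebras of auxiliary finite graphs, following Raeburn and Szymański [RS]. He applies the two uniqueness theorems for graphs [BPRS]. He then handles sinks and infinite emitters by adding tails, as in [DT], and extending representations and circle actions to the enlarged ultragraph. His proof of (c) uses the gauge-invariant uniqueness theorem for Exel–Laca algebras [RS].

Later approaches place ultragraph algebras inside a larger theory: labelled spaces [BP, BCP], topological graphs [KMST, K1], groupoids [CGW], or Boolean dynamical systems [CaK].

The shortest arguments I know are for C\*-correspondences. Kakariadis [Ka] gives a short proof of Katsura's gauge-invariant uniqueness theorem [K2]. Eryüzlü Paulovicks and Tomforde [ET] prove a Cuntz–Krieger uniqueness theorem. To apply either, one must first realize $C^*(\mathcal G)$ as a Cuntz–Pimsner algebra. The second also uses a structure theorem for the fixed-point algebra, and requires an injective left action, which excludes sinks.

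For Leavitt path algebras of ultragraphs and labelled spaces, uniqueness follows from *reduction theorems* [GR, GNN]. These do not directly give (a) or (b), since a nonzero closed ideal can meet a dense subalgebra trivially.

### What is new

The contribution is the proof, which simplifies the earlier ones in three ways.

1. One proposition gives both uniqueness theorems: if $\Phi$ is the average of the gauge action, then every nonzero ideal contains an element $a$ with $\Phi(a)=p_v$ for some $v$. Its proof needs no auxiliary graph, Hilbert module or groupoid, and no matrix decomposition of the fixed-point algebra. Sinks and infinite emitters take one line each.
2. The usual proof of (b) establishes $\|\pi(\Phi(a))\|\le\|\pi(a)\|$. This needs a compression that kills the terms of nonzero degree while nearly preserving the norm of an arbitrary term of degree zero. Once $\Phi(a)=p_v$, the second requirement is automatic.
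3. Part (c) is proved by constructing the inverse map, independently of (a) and (b).

Several ingredients are borrowed. Averaging and compressing along an aperiodic path go back to Cuntz and Krieger [CK], and gauge-invariant uniqueness to an Huef and Raeburn [HR]. In Section 3, Step 1 is the standard argument for ideals of AF algebras, and Step 2 adapts the minimal-length argument of [Ka]. The aim of reducing an element to a vertex comes from the reduction theorems. No result from these papers is assumed.

## 2. Preliminaries

We use an adjoined unit $1$ when convenient. The relations give
$$p_As_e=1_A(s(e))\,s_e,\qquad s_e^*s_f=\delta_{e,f}\,p_{r(e)}.\tag{1}$$

**Monomials.** For a word $\alpha=\alpha_1\cdots\alpha_n$ in the edges, put $|\alpha|=n$, $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$ and $r(\alpha)=r(\alpha_n)$. For the empty word put $s_\alpha=1$ and $r(\alpha)=G^0$. A *monomial* is an element $s_\alpha p_As_\beta^*$. Its *length* is $\max(|\alpha|,|\beta|)$ and its *degree* is $|\alpha|-|\beta|$. It is *balanced* if its degree is zero. A *(balanced) polynomial* is a linear combination of (balanced) monomials.

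Cancelling from the middle with (1) shows that a product $(s_\alpha p_As_\beta^*)(s_\mu p_Bs_\nu^*)$ is either zero or
$$\begin{cases}
s_\alpha\, p_{A\cap r(\beta)\cap B}\,s_\nu^*&\text{with }\mu=\beta,\\
s_{\alpha\mu'}\,p_B\,s_\nu^*&\text{with }\mu=\beta\mu',\ |\mu'|>0,\\
s_\alpha\, p_A\,s_{\nu\beta'}^*&\text{with }\beta=\mu\beta',\ |\beta'|>0.
\end{cases}\tag{2}$$
So degrees add, and the polynomials form a dense $*$-subalgebra.

Moreover, *every balanced polynomial lies in a finite-dimensional $*$-algebra of balanced polynomials*. Indeed, fix $n$, a finite set $F$ of edges, and a finite $\cap$-closed family $\mathcal A\subseteq\mathcal G^0$ containing $r(e)$ for all $e\in F$. There are finitely many balanced monomials of length at most $n$ with letters in $F$ and $A\in\mathcal A$. By (2) they span a $*$-algebra.

**Averaging.** The map $\Phi(a)=\int_{\mathbb T}\gamma_z(a)\,dz$ is a positive contraction onto the fixed-point algebra $C^*(\mathcal G)^\gamma$, and is a bimodule map over that algebra. It fixes balanced monomials, kills the others, and satisfies $\Phi(s_e^*as_f)=s_e^*\Phi(a)s_f$. If $a\neq0$, then $\Phi(a^*a)\ne0$, as one sees by applying a state that is nonzero on $a^*a$.

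**Projections near an ideal.** If $K$ is a two-sided ideal, not necessarily closed, in a C\*-algebra $C$, and $q\in C$ is a projection, then
$$\|b-q\|<1\text{ for some }b\in K\quad\Longrightarrow\quad q\in K.\tag{3}$$
This holds because $qbq$ is invertible in $qCq$.

**Functions of vertices.** Let $D=\operatorname{span}\{1_A:A\in\mathcal G^0\}$. This is the algebra of functions on $G^0$ generated by the $1_{\{v\}}$ and the $1_{r(e)}$.

**Lemma 1.** *The assignment $1_A\mapsto p_A$ extends to a $*$-homomorphism $p:D\to C^*(\mathcal G)$.*

*Proof.* By (CK1) it suffices to show that $\sum_{i=1}^nc_i1_{A_i}=0$ implies that $d=\sum_i c_ip_{A_i}$ is zero. The projections
$$q_J=\prod_{i\in J}p_{A_i}\prod_{i\notin J}(1-p_{A_i}),\qquad J\subseteq\{1,\dots,n\},$$
sum to $1$, and $dq_J=(\sum_{i\in J}c_i)q_J$. This vanishes for $J=\emptyset$. For $J\neq\emptyset$, (CK1) gives $q_J=p_A(1-p_B)$, where $A=\bigcap_{i\in J}A_i$ and $B=\bigcup_{i\notin J}A_i$. If $A\subseteq B$, then $q_J=0$. Otherwise, evaluation at a point of $A\setminus B$ gives $\sum_{i\in J}c_i=0$. Thus $dq_J=0$ for all $J$. ∎

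For $g\in D$ we have $p(g)p_v=g(v)p_v$. By (1), $p(g)s_e=g(s(e))s_e$, and $p(g)$ commutes with $s_es_e^*$.

## 3. The average of an ideal contains a vertex

**Proposition 2.** *If $I$ is a nonzero ideal of $C^*(\mathcal G)$, then $p_v\in\Phi(I)$ for some vertex $v$.*

*Proof.* The set $K=\Phi(I)$ is an ideal of $C^*(\mathcal G)^\gamma$, not necessarily closed, and $s_e^*Ks_f\subseteq K$ for all edges $e,f$.

*Step 1: $K$ contains a nonzero balanced polynomial.* Choose $a\in I$ such that $b=\Phi(a^*a)$ has norm $1$. Approximating $a$ by a polynomial $u$ and normalizing $\Phi(u^*u)$, we get a positive balanced polynomial $c$ with $\|c\|=1$ and $\|b-c\|<1$. It lies in a finite-dimensional $*$-algebra of balanced polynomials, so its spectral projection $q$ for the eigenvalue $1$ is a nonzero balanced polynomial. Since $\|qbq-q\|=\|q(b-c)q\|<1$, (3) gives $q\in K$.

*Step 2: take a shortest one.* Let $0\ne x\in K$ be a combination of balanced monomials of length at most $n$, with $n$ as small as possible. Write $x=p(g)+y$, where $g\in D$ and $y$ collects the monomials of positive length. Let $F$ be the finite set of letters occurring in $y$, which is empty if $n=0$. Put $Q=\sum_{e\in F}s_es_e^*$, so that $y=QyQ$.

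For $e,f\in F$, the element $s_e^*xs_f\in K$ is, by (1), a combination of balanced monomials of length at most $n-1$. By minimality it is zero. Hence $QxQ=0$, and
$$x=x-QxQ=p(g)(1-Q).$$

*Step 3: extract a vertex.* Some vertex $v$ with $g(v)\ne0$ is a sink or emits an edge outside $F$. For otherwise the support of $g$ lies in the finite set $s(F)$, and (CK4) gives $p_v\le Q$ for each $v$ in that support. Then $x=\sum_vg(v)p_v(1-Q)=0$, a contradiction.

If $v$ is a sink, then $Qp_v=0$, so $g(v)p_v=xp_v\in K$.

If $v$ emits $e\notin F$, then $Qs_e=0$, so $g(v)p_w=s_e^*xs_e\,p_w\in K$ for any $w\in r(e)$. ∎

**Proof of (a).** The ideal $I=\ker\pi$ is closed and $\gamma$-invariant, so $\Phi(I)\subseteq I$. Since $I$ contains no $p_v$, Proposition 2 gives $I=0$. ∎

## 4. Cuntz–Krieger uniqueness

**Lemma 3.** *Assume Condition (L). Let $v$ be a vertex and let $m$ be a linear combination of unbalanced monomials. Then there are a contraction $t\in C^*(\mathcal G)$ and a vertex $w$ with $t^*p_vt=p_w$ and $t^*mt=0$.*

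*Proof.* We take $t=s_\mu p_w$, where either $\mu$ is a finite path starting at $v$ and $w\in r(\mu)$, or $\mu$ is empty and $w=v$. By (1), every such $t$ satisfies $t^*p_vt=p_w$.

Suppose that $w$ can be chosen to be a sink. Then $p_ws_e=0=s_e^*p_w$ for every edge $e$, so compression by $p_w$ kills all unbalanced monomials. Since $s_\mu^*ms_\mu$ is a combination of these, $t^*mt=0$.

Otherwise no sink can be reached from $v$, so there is an infinite path $e_1e_2\cdots$ starting at $v$. Let $N\ge1$ bound the lengths of the monomials in $m$, and put $L=N!$. We claim that some finite path $\mu$ starting at $v$ satisfies
$$\mu_i\ne\mu_{i+L}\quad\text{for some }i\text{ with }N<i\le|\mu|-L.\tag{4}$$
If no initial segment of $e_1e_2\cdots$ does, then this path repeats the loop $e_{N+1}\cdots e_{N+L}$ forever. The loop has an exit, which cannot be a sink. So there are $j\ge N+L$ and an edge $f\ne e_{j+1}$ with $s(f)\in r(e_j)$. Then $\mu=e_1\cdots e_jf$ satisfies (4) with $i=j+1-L$.

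Fix such a $\mu$, and suppose that $s_\mu^*(s_\alpha p_As_\beta^*)s_\mu\ne0$ for one of the monomials in $m$. Taking adjoints if necessary, assume that $k=|\beta|-|\alpha|>0$. Since $|\mu|>N$, (1) forces $\mu=\alpha\mu'=\beta\mu''$, and the product equals $s_{\mu'}^*s_{\mu''}$. So $\mu''$ is an initial segment of $\mu'$. In other words,
$$\mu_h=\mu_{h+k}\qquad\text{for }|\alpha|<h\le|\mu|-k.$$
As $k$ divides $L$, this contradicts (4). Hence $s_\mu^*ms_\mu=0$, and any $w\in r(\mu)$ will do. ∎

**Proof of (b).** Suppose that $I=\ker\pi\ne0$. By Proposition 2 there is $a\in I$ with $\Phi(a)=p_v$ for some $v$. Choose a polynomial $u$ with $\|a-u\|<\frac12$. Then $m=u-\Phi(u)$ is a combination of unbalanced monomials, and
$$\|a-p_v-m\|=\|(a-u)-\Phi(a-u)\|<1.$$
Compressing by the element $t$ of Lemma 3 gives $\|t^*at-p_w\|<1$. By (3), $p_w\in I$, a contradiction. ∎

## 5. Exel–Laca algebras

Let $M$ be a $\{0,1\}$-matrix without zero rows. The algebra $\mathcal O_M$ of [EL] is the universal C\*-algebra generated by partial isometries $S_e$ with mutually orthogonal ranges and commuting initial projections $R_e=S_e^*S_e$, subject to
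$$R_eS_fS_f^*=M(e,f)S_fS_f^*,\tag{EL1}$$
$$R(X,Y):=\prod_{e\in X}R_e\prod_{f\in Y}(1-R_f)=\sum_jM(X,Y,j)\,S_jS_j^*.\tag{EL2}$$
Here $M(X,Y,j)=\prod_{e\in X}M(e,j)\prod_{f\in Y}(1-M(f,j))$. Relation (EL2) is imposed for all finite sets $X,Y$ such that $M(X,Y,\cdot)$ has finite support. If this happens with $X=\emptyset$, the algebra is understood to be unital, with unit $1$.

We will need that each $p_v$ is nonzero in $C^*(\mathcal G)$, which the usual Hilbert space model shows. Let $H=\bigoplus_vH_v$, with each $H_v$ separable and infinite-dimensional. If $v$ is not a sink, split $H_v=\bigoplus_{s(e)=v}H_e$ into infinite-dimensional subspaces. Represent $p_A$ by the projection onto $\bigoplus_{v\in A}H_v$, and $s_e$ by a partial isometry from $\bigoplus_{v\in r(e)}H_v$ onto $H_e$. This is a Cuntz–Krieger family, so $p_v\neq0$. Since $p(g)p_v=g(v)p_v$, the map $p$ of Lemma 1 is injective.

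**Proof of (c).** Put $P_v=\sum_{s(e)=v}S_eS_e^*$. Let $V(X,Y)$ be the set of vertices with indicator function
$$1_{V(X,Y)}=\prod_{e\in X}1_{r(e)}\prod_{f\in Y}(1-1_{r(f)}).\tag{5}$$
Then $M(X,Y,j)=1_{V(X,Y)}(s(j))$. Since every vertex is regular, $s$ is onto and finite-to-one. So (EL2) says exactly that
$$R(X,Y)=\sum_{v\in V(X,Y)}P_v\quad\text{whenever }V(X,Y)\text{ is finite}.\tag{6}$$

*The map.* The $s_e$ have orthogonal ranges and commuting initial projections, and satisfy (EL1) by (1). To see that they satisfy (6), multiply out (5), apply $p$, and use (CK2) and (CK4). This also works when $X=\emptyset$, because then $G^0=V(\emptyset,Y)\cup\bigcup_{f\in Y}r(f)$ belongs to $\mathcal G^0$, and $p(1)=p_{G^0}$ is a unit for $C^*(\mathcal G)$. We obtain a $*$-homomorphism $\varphi:\mathcal O_M\to C^*(\mathcal G)$ with
$$\varphi(S_e)=s_e,\qquad\varphi(R_e)=p_{r(e)},\qquad\varphi(P_v)=p_v.$$

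*Its inverse.* Let $E$ be the $*$-algebra generated by the $R_e$ and the $P_v$. Then $\varphi(E)=p(D)$. We show that $\varphi$ is injective on $E$.

The $P_v$ are mutually orthogonal, and $R_eP_v=1_{r(e)}(v)P_v$ by (EL1). So any $d\in E$ is a linear combination of the $P_v$ and of products of the $R_e$, with $e$ in some finite set $F$. Each such product is a sum of projections $R(X,F\setminus X)$ with $\emptyset\ne X\subseteq F$. By (6) we can therefore write $d$ as a finite sum
$$d=\sum_Xc_XR(X,F\setminus X)+\sum_vb_vP_v$$
in which every $V(X,F\setminus X)$ that occurs is infinite. If $\varphi(d)=0$, injectivity of $p$ gives
$$\sum_Xc_X1_{V(X,F\setminus X)}+\sum_vb_v1_{\{v\}}=0.$$
The sets in the first sum are infinite and pairwise disjoint, while the second sum has finite support. So all $c_X$ vanish, and then so do all $b_v$. Thus $d=0$.

Let $P_A\in E$ be the unique preimage of $p_A$. These are projections satisfying (CK1), because $\varphi:E\to p(D)$ is a $*$-isomorphism. Since $P_{r(e)}=R_e$ and $P_{\{v\}}=P_v$, the family $\{S_e,P_A\}$ also satisfies (CK2)–(CK4). The resulting $*$-homomorphism $C^*(\mathcal G)\to\mathcal O_M$ is inverse to $\varphi$, as both composites fix the generators. ∎
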